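\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\II}{I}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\muu}{\mu^{orb}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\title{Stretch factors in singular instanton homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a pseudo-Anosov map with stretch factor $\lambda$ on a
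once-marked surface of genus at least two. We prove that the next-to-top
eigenspace in the singular instanton homology of the mapping torus of $\phi^k$
has dimension comparable to $\lambda^k$. This solves the Floer entropy problem
for once-marked surfaces in every genus. As an application, we obtain
exponentially many periodic points on the moduli space of parabolic bundles.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$ with a marked point
$p$, and let $\phi$ be a mapping class of $(\Sigma,p)$. Write $Y_\phi$ for the
mapping torus and $K\subset Y_\phi$ for the suspension of $p$. The subject of
this paper is the growth in $k$ of the singular instanton homology
\begin{equation}\label{eqn_main}
\II(Y_{\phi^k},K,\omega;\bC),
\end{equation}
where the closed $1$--manifold $\omega$ is \emph{horizontal}, meaning that it
lies in a fiber. Let $N$ be the moduli space of flat $\SU(2)$ connections on
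$\Sigma\setminus\{p\}$ with traceless holonomy around $p$. It is a closed
symplectic manifold, on which $\phi$ acts by a symplectomorphism $\phi_*$. When
$\omega=\emptyset$, the generators of \eqref{eqn_main} come from the fixed
points of $\phi_*^k$.

The exponential growth rate of the Floer homology of the iterates of a map was
named \emph{Floer-theoretic entropy} by Smith \cite{Smith}. On the surface
itself, the entropy of a pseudo-Anosov map is the logarithm of its stretch
factor \cite{CC}. Smith proved that pseudo-Anosov maps of a closed surface of
genus two have positive entropy on the moduli space of flat connections in the
odd bundle, where Floer homology agrees with the instanton homology of the
mapping torus \cite{DS}. His proof identifies this moduli space with an
intersection of two quadrics, which is special to genus two. Daemi and Scaduto
\cite[Section 4]{DS25} asked whether the entropy is positive in higher genus.
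They have since studied mapping class actions on the traceless moduli spaces by
instanton methods \cite{DS26}. In Heegaard Floer theory, the next-to-top
grading is known to count intersections of arcs \cite{LOT} and fixed points
\cite{GS,Ni}. Those results rest on a description of Floer homology by
holomorphic curves over the surface.

We solve the entropy problem for once-marked surfaces, with no restriction on
the genus or on the pseudo-Anosov map. Let $\bI_j$ denote the simultaneous
generalized eigenspace of $(\muu(\Sigma),\mu(\pt))$ for the eigenvalues $(j,2)$.
The largest possible value of $j$ on \eqref{eqn_main} is $2g-1$. We call $\phi$
a \emph{partial pseudo-Anosov} class if it is pseudo-Anosov on a connected
essential subsurface, possibly the whole surface, and is the identity elsewhere.

\begin{Theorem}\label{thm_main}
Suppose $\phi$ is a partial pseudo-Anosov class with stretch factor $\lambda$.
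There are constants $c,C>0$ such that
$$
c\,\lambda^k\le\dim\bI_{2g-3}(Y_{\phi^k},K,\omega)\le C\,\lambda^k
$$
for all sufficiently large $k$ and all horizontal $\omega$. In particular,
\eqref{eqn_main} has exponential growth rate at least $\log\lambda$.
\end{Theorem}

\begin{Corollary}\label{cor_periodic}
Let $\phi$ be as above, and let $\Psi:N\to N$ be symplectically isotopic to
$\phi_*$. If $k$ is large and the fixed points of $\Psi^k$ are non-degenerate,
then there are at least $c\lambda^k/2$ of them.
\end{Corollary}

The starting point is the work of Xie and Zhang \cite{XZ23}. They showed that
the relations in the instanton ring of $(S^1\times\Sigma,S^1\times\{p\})$ force
the extremal eigenspace to have dimension one, which gives excision along
once-marked surfaces. We use this to reach the next eigenspace. Compressing the
fiber along a curve lowers its extremal eigenvalue from $2g-1$ to $2g-3$, so the
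next-to-top eigenspace of a mapping torus is linked by exact triangles to
\emph{extremal} eigenspaces of other manifolds.

Three further ingredients are needed. The first (Theorem \ref{thm_curves})
shows that the dimensions of these extremal eigenspaces are geometric
intersection numbers of curves. Exact triangles alone give no lower bound for a
single mapping torus, and the second ingredient (Lemma \ref{lem_triangle})
supplies one by controlling the rank of a composition of two cobordism maps. Its
proof shows that the possible error is conserved under flips of an ideal
triangulation. These arguments take place on a stabilized surface, and the third
ingredient is a nilpotence argument that removes the stabilization.

\begin{remark}
Corollary \ref{cor_braids} treats surfaces with any odd number of marked points,
including braids on the sphere, for one particular choice of $\omega$. Our proof
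needs a marked point, and it does not answer the question of \cite{DS25} for
closed surfaces.
\end{remark}

Section \ref{sec_prelim} collects the tools from Floer theory. Section
\ref{sec_curves} computes the homology of a pair of curves. Section
\ref{sec_comp} proves the lower bound on the stabilized surface, Section
\ref{sec_proof} proves Theorem \ref{thm_main}, and Section \ref{sec_app}
contains the applications.

\section{Preliminaries}\label{sec_prelim}

We work over $\bC$ with the conventions of \cite{KM11,XZ19}. The group
$\II(Y,L,\omega)$ depends up to isomorphism only on the class of $\omega$ in
$H_1(Y,L;\bZ/2)$. We often omit $L$ and $\omega$ from the notation.

\subsection{Eigenvalues and excision}
Let $\bI(Y)$ be the generalized eigenspace of $\mu(\pt)$ with eigenvalue $2$.
When a surface $R$ is understood, $\bI_j(Y)\subset\bI(Y)$ is the generalized
eigenspace of $\muu(R)$ with eigenvalue $j$. It depends only on the homology
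class of $R$. We say that $R$ is \emph{odd} if it is connected and meets $L$
transversely in an odd number $n$ of points. In this case we put
$$t(R)=2g(R)+n-2,\qquad \II(Y|R)=\bI_{t(R)}(Y).$$

\begin{Proposition}[{\cite[Section 6]{XZ19}, \cite[Sections 2 and 6]{XZ23}}]
\label{prop_exc}
Let $R$ be an odd surface.
\begin{enumerate}
\item $\bI_j(Y)=0$ unless $j$ is odd and $|j|\le t(R)$.
\item If $t(R)\ge1$, then $\II(S^1\times R|R)\cong\bC$ for the product link and
$\omega=\emptyset$.
\item Suppose $Y_1$ and $Y_2$ each contain a copy of $R$ disjoint from $\omega$.
Cut both open along $R$ and glue them into one manifold $Y$. Then
$\II(Y|R)\cong\II(Y_1|R)\otimes\II(Y_2|R)$.
\end{enumerate}
\end{Proposition}

The case $n=1$ of (2) and (3), which is the one we use most, is due to
\cite{XZ23}. A mapping torus with horizontal $\omega$ can be glued to a second
one so as to give the product. Therefore its extremal eigenspace is
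one-dimensional. By (3), $\dim\II(Y|R)$ is unchanged if we reglue along $R$ or
add to $\omega$ a $1$--manifold lying in a parallel copy of $R$.

\begin{Proposition}[{\cite[Theorem 5.6]{KM11}, \cite[Section 7]{KM10}}]
\label{prop_torus}
Cutting and regluing along two tori that are disjoint from $L$ and meet $\omega$
once each preserves $\bI$. If $R$ meets the tori in circles that are matched by
the gluing, then the isomorphism intertwines the operators $\muu$ of $R$ and of
the reglued surface.
\end{Proposition}

For $S^1\times S^2$ with two product strands joined by an arc $\omega$, we have
$\bI=\bI_0\cong\bC$ \cite{Xie}. Proposition \ref{prop_torus} therefore gives the
following.

\begin{Lemma}\label{lem_tube}
Suppose a mapping torus contains $S^1\times D_1$ and $S^1\times D_2$, where each
$D_i$ is a disk with one marked point, and $\omega$ meets each of these solid
tori in one horizontal radius. Replacing $D_1\sqcup D_2$ by a tube, along which
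the two ends of $\omega$ are joined, preserves $\bI_j$ for all $j$.
\end{Lemma}

A \emph{block} is the mapping torus of a diffeomorphism of $(G,q)$ that fixes
$\partial G$, where $G$ is a compact connected surface with one boundary circle
and $q$ is an interior point. In a block, $L$ is the suspension of $q$, and
$\omega$ consists of horizontal closed curves and one horizontal arc from $q$ to
$\partial G$.

\begin{Lemma}\label{lem_block}
Suppose $Y$ contains a block which meets an odd surface $R$ in a fiber. Let
$(Y',R')$ be obtained by replacing it with another block. Then
$\II(Y|R)\cong\II(Y'|R')$, and
$$
\big|\dim\bI_{t(R)-2}(Y)-\dim\bI_{t(R')-2}(Y')\big|\le C\dim\II(Y|R),
$$
where $C$ depends only on the two blocks.
\end{Lemma}

\begin{proof}
Close up each block by $S^1\times D$, where $D$ is a disk with two marked points,
and extend $\omega$ to one of these points. This gives mapping tori $Z,Z'$ with
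odd fibers. Proposition \ref{prop_torus} gives
$\bI(Y)\otimes\bI(Z')\cong\bI(Y')\otimes\bI(Z)$, compatibly with the sums of the
eigenvalues. The extremal eigenspaces of $Z$ and $Z'$ are one-dimensional, so
the lemma follows by comparing the two highest eigenspaces on each side.
\end{proof}

\subsection{Exact triangles}
Let $J$ be a framed knot disjoint from $L$, $\omega$ and an odd surface $R$.
Floer's exact triangle \cite{BD,Sca} for the surgeries on $J$ is
\begin{equation}\label{eqn_floer}
\cdots\to\bI_j(Y_0)\to\bI_j(Y_\infty)\to\bI_j(Y_{-1})\to\bI_j(Y_0)\to\cdots.
\end{equation}
Its proof is local to $J$, so the presence of $L$ plays no role, and the maps
commute with $\muu(R)$ and $\mu(\pt)$. The three bundles agree outside the
filling tori, and any one of them may be prescribed. The cobordisms and their
bundles are products outside the filling tori. Hence maps that belong to
disjoint knots commute up to sign. We will often use the identity
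\begin{equation}\label{eqn_rank}
2\rank(A\to B)=\dim A+\dim B-\dim C
\end{equation}
for an exact triangle $A\to B\to C\to A$.

Now let $L=K$ meet $R$ in a single point $p$, with $R\cap\omega=\emptyset$. Let
$G\subset R$ be a connected subsurface that contains $p$ and has one boundary
circle. In a parallel copy of $R$, take a circle $m$ just outside $\partial G$
and an arc $\zeta$ from $m$ to $K$ through $G$. Define
$$Y^G=(Y,K\cup m,\omega\cup\zeta).$$
When $G$ is a disk, $m$ is the earring of \cite{KM11}. A neighborhood of an arc
parallel to $\zeta$ contains a crossing between $m$ and $K$. The skein triangle
\cite[Theorem 6.8]{KM11} at this crossing, used for earrings in \cite{Xie18},
is
\begin{equation}\label{eqn_skein}
\cdots\to\bI_j(Y_+)\xrightarrow{\ f\ }\bI_j(Y_-)\to\bI_j(Y^G)\to\bI_j(Y_+)\to\cdots.
\end{equation}
In $Y_\pm$, the knot $K$ makes a detour around $m$ in one of the two directions.
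Thus $Y_\pm$ is obtained from $Y$ by regluing along $R$ with a point-pushing map
supported in $G$ and adding closed curves in $G$ to $\omega$. If $G$ is a disk
$D$, then $Y_\pm\cong Y$, so
\begin{equation}\label{eqn_earring}
\dim\bI_j(Y^D)\le2\dim\bI_j(Y).
\end{equation}

\begin{Lemma}\label{lem_earring}
If $R\setminus G$ has positive genus, then $\dim\II(Y^G|R)=2\dim\II(Y|R)$, and
$f=0$ on the extremal eigenspace.
\end{Lemma}

\begin{proof}
By Proposition \ref{prop_exc}(3), the three terms of \eqref{eqn_skein} have
dimensions $d,d,ed$, where $d=\dim\II(Y|R)$ and $e=\dim\II((S^1\times R)^G|R)$.
Taking $Y=S^1\times R$ shows that $e\in\{0,2\}$. It suffices to prove $e\ne0$.

By Lemma \ref{lem_block}, we may assume that $G$ is a disk. Add a horizontal
non-separating curve to $\omega$, and use Lemma \ref{lem_tube} to trade one
handle for two marked points joined by an arc. The remaining handles and one of
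the new points form a block, which we replace by a disk. After restoring the
tube, we are reduced to $R=T^2$.

By \cite[Section 5]{KM11}, the group $\bI((S^1\times T^2)^G)$ is the sutured
instanton homology of the exterior of $K$ with two meridional sutures. This
sutured manifold is taut, so the group is non-zero \cite[Theorem 7.12]{KM10}.
The only possible eigenvalues of $\muu(T^2)$ are $\pm1$. They are exchanged by a
symmetry that reverses both $S^1$ and $T^2$. Hence $e\ne0$.
\end{proof}

\section{Pairs of curves}\label{sec_curves}

In this section, $(S,p)$ is a once-marked closed surface of genus at least two.
A \emph{curve} is a non-separating simple closed curve in $S\setminus\{p\}$, and
$i(\cdot,\cdot)$ is the geometric intersection number in $S\setminus\{p\}$. Two
curves are \emph{dual} if they meet transversely in one point.

Given curves $y,z$, let $M(y,z)$ be obtained from $[-1,1]\times S$ by attaching
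$2$--handles along $\{-1\}\times y$ and $\{1\}\times z$. Glue its two boundary
components, matching the marked points. We get a closed manifold $Y(y,z)$ with a
knot $K$ and an odd surface $R$ of genus $g(S)-1$. For a closed $1$--manifold
$\omega\subset M(y,z)$, put
$$H(y,z)=\II(Y(y,z),K,\omega|R).$$
Let $h^-(y,z)$ and $h^+(y,z)$ be the minimum and the maximum of $\dim H(y,z)$
over all gluings and all $\omega$.

\begin{Theorem}\label{thm_curves}
If $i(y,z)\ge1$, then $h^-(y,z)=h^+(y,z)=i(y,z)$. If $i(y,z)=0$, then
$h^+(y,z)\le2$.
\end{Theorem}

Two cases are immediate. If $y$ and $z$ are dual, then $M(y,z)$ is a product and
$h^\pm=1$. If they are disjoint and $y\cup z$ is non-separating, then $R$
compresses to an odd surface of smaller genus, and $h^+=0$ by Proposition
\ref{prop_exc}(1).

\subsection{Triads and grids}
Let $a$ be dual to $z$, and regard $a$ as a knot near the top of $M(y,z)$ with
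the surface framing. Surgery with coefficient $-1$ gives $M(y,\tau_az)$, where
we fix the handedness of the Dehn twist $\tau_a$ by this requirement. Surgery
with coefficient $0$ gives $M(y,a)\cup M(a,z)\cong M(y,a)$. Hence
\eqref{eqn_floer} becomes
\begin{equation}\label{eqn_triad}
\cdots\to H(y,a)\to H(y,z)\to H(y,\tau_az)\to H(y,a)\to\cdots.
\end{equation}
We call $(a,z,\tau_az)$ a \emph{triad} and abbreviate the maps by $a\to z$ and so
on. The three curves lie in a one-holed torus. The three manifolds are the Dehn
fillings of a single manifold along these curves, so any of the three can play
the role of $a$. By a \emph{realization} of the triad we mean any triangle
\eqref{eqn_floer} for these fillings, with any of the permitted bundles.

Triads in the variable $y$ give triangles in the same way, with the opposite
handedness. Their maps commute up to sign with those of \eqref{eqn_triad}.

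\begin{Lemma}\label{lem_grid}
Let $a,c$ be disjoint curves with $a\cup c$ non-separating, and let $e$ be dual to
both. Put $b=\tau_ae$, $d=\tau_ce$ and $e'=\tau_a\tau_ce$. The four triads
$$T_1=(a,e,b),\quad T_2=(c,e,d),\quad T_3=(c,b,e'),\quad T_4=(a,d,e')$$
can be realized so that, up to sign,
$$(c\to b)=(e\to b)\circ(c\to e),\qquad (a\to d)=(e\to d)\circ(a\to e).$$
The realization of any one $T_i$ may be prescribed. These identities are
compatible with triad maps in the variable $y$.
\end{Lemma}

\begin{proof}
Let $A_{ij}$ be the extremal eigenspace after surgery on $a$ and $c$ with
coefficients $i,j\in\{\infty,-1,0\}$. The rows and columns of this array are
exact triangles. We have $A_{00}=0$, because $S$ compressed along $a\cup c$ is an
odd surface homologous to $R$ and of smaller genus. So the maps
$A_{\infty,0}\to A_{-1,0}$ and $A_{0,\infty}\to A_{0,-1}$ are isomorphisms. We
use them to identify the two copies of $H(y,c)$ and the two copies of $H(y,a)$.
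The stated identities are then two of the commuting squares of the array.
\end{proof}

The first identity gives $\rank(c\to b)\le\rank(e\to b)$. By \eqref{eqn_rank},
this says
\begin{equation}\label{eqn_ptolemy}
\dim H(y,e)+\dim H(y,e')\ge\dim H(y,a)+\dim H(y,c).
\end{equation}

\subsection{The upper bound}
The following is an analogue of the Heegaard diagram bound of \cite{BLY}.

\begin{Lemma}\label{lem_upper}
If $y$ and $z$ meet transversely in $k\ge1$ points, then $h^+(y,z)\le k$.
\end{Lemma}

\begin{proof}
We use induction on $k$, and may assume $k\ge2$. Call the components of
$z\setminus y$ \emph{edges} and the components of $S\setminus(y\cup z)$
\emph{regions}. We claim that some region is adjacent to the positive side of one
edge and to the negative side of a different edge.

Suppose not, and suppose first that a region $U$ is adjacent to both sides of
$z$. Then $U$ is adjacent to only one edge $\epsilon$. Let $v\ne w$ be its
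endpoints. The arc of $y\setminus z$ that leaves $v$ on the positive side borders
$U$, so it ends at $v$ or $w$. It cannot end at $v$, since $k\ge2$. If it reached
$w$ from the negative side, then $U$ would be adjacent to the other edge at $w$.
So it reaches $w$ from the positive side. The same holds on the negative side.
Thus $y$ is the union of these two arcs, and it separates $U\cup\epsilon$ from the
remaining edge. This is impossible. Hence every region is adjacent to only one
side of $z$. Two regions that share an arc of $y$ are adjacent to the same side,
so $z$ separates. This contradiction proves the claim.

Join the two edges by an arc through the region, avoiding $p$. Together with the
two arcs into which its endpoints cut $z$, it forms curves $z_1,z_2$. These make
a triad with $z$ in one of the two cyclic orders. They meet $y$ in
$k_1,k_2\ge1$ points with $k_1+k_2=k$, and the lemma follows from
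\eqref{eqn_triad}.
\end{proof}

Disjoint curves can be isotoped to meet in two points, so the second statement of
Theorem \ref{thm_curves} follows.

\subsection{Closing up arcs}\label{subsec_closure}
Let $S^\circ$ be the complement of an open disk around $p$. The
\emph{stabilization} of $S$ is $\hat S=S^\circ\cup F$, where $F$ has genus three
and one boundary circle, and the marked point now lies in $F$.

We regard ideal arcs of $S\setminus\{p\}$ as arcs in $S^\circ$. An ideal $r$--gon
with $2\le r\le4$ gives a disk $O\subset S^\circ$ that meets $\partial S^\circ$ in
$r$ intervals, one for each corner. For $r=2$ this is a thickened arc. A
\emph{closure} of $O$ is a disk $O'\subset F\setminus\{p\}$ such that $O'$ meets
$\partial F$ in the same intervals and $F\setminus O'$ is connected. The surface
$O\cup O'$ retracts to a ribbon graph with two vertices and $r$ edges, and we
require the two vertices to induce the same cyclic order on the edges.

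Closures exist because $F$ has genus three. By the classification of surfaces,
they are unique up to diffeomorphisms supported near $F$. The cycle $z_{ij}$
formed by the $i$th and $j$th edges is a closure of the arc between the
corresponding corners. For $r=3$ the three cycles form a triad. For $r=4$, with a
suitable direction of the numbering, Lemma \ref{lem_grid} applies to
\begin{equation}\label{eqn_quad}
a=z_{12},\quad c=z_{34},\quad e=z_{13},\quad b=z_{23},\quad d=z_{14},\quad
e'=z_{24}.
\end{equation}
Here $T_1,T_2$ are closures of the two triangles on one diagonal, and $T_3,T_4$
are closures of the two triangles on the other. Rotating the labels by one step
exchanges the two diagonals and the two pairs of opposite sides.

We recall two standard facts; see \cite{Hat,FT}. Any two ideal triangulations are
related by flips. If $w$ denotes the intersection number with a measured
lamination in $S^\circ$, then every ideal quadrilateral with sides $\alpha_{ij}$
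and diagonals $\epsilon,\epsilon'$ satisfies the tropical Ptolemy relation
\begin{equation}\label{eqn_trop}
w(\epsilon)+w(\epsilon')=\max\{w(\alpha_{12})+w(\alpha_{34}),\,
w(\alpha_{23})+w(\alpha_{41})\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm_curves}}
Let $y,z\subset S^\circ$ be curves. We write $\hat h^\pm$ for the invariants
computed in $\hat S$.

\medskip
\textbf{Step 1.} We show that $\hat h^\pm(y,\hat\alpha)=i(y,\alpha)$ for every
ideal arc $\alpha$ with closure $\hat\alpha$. The left-hand side does not depend
on the closure. The equality holds if $i(y,\alpha)\le1$, by the two immediate
cases. Lemma \ref{lem_upper} gives $\hat h^+(y,\hat\alpha)\le i(y,\alpha)$ in
general.

Choose an arc $\alpha_0$ that meets $y$ once. The arcs $\alpha_0$ and
$\tau_y\alpha_0$ cut an annulus around $y$ into two ideal triangles. Extend these
to a triangulation. Each of its arcs meets $y$ at most once, so the equality holds
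on this triangulation.

Suppose the equality holds on some triangulation, and flip $\epsilon$ to
$\epsilon'$. Apply \eqref{eqn_ptolemy} to each pair of opposite sides, prescribing
the bundle and gluing for $\epsilon'$ arbitrarily. Comparing with \eqref{eqn_trop}
gives $\hat h^-(y,\hat\epsilon')\ge i(y,\epsilon')$. So the equality holds on
every triangulation.

\medskip
\textbf{Step 2.} Choose an arc $\alpha$ that meets $z$ once, and let
$\alpha_j=\tau_z^j\alpha$. The triad $(z,\hat\alpha_j,\hat\alpha_{j+1})$ and Step 1
give
$$\hat h^-(y,z)\ge i(y,\alpha_{j+1})-i(y,\alpha_j).$$
Since $i(y,\alpha_j)/j\to i(y,z)$, averaging over $j$ gives
$\hat h^-(y,z)\ge i(y,z)$.

\medskip
\textbf{Step 3.} We may assume that the gluing defining $Y=Y(y,z)$ fixes the disk
$D$ around $p$, and that $\omega$ avoids $S^1\times D$. Replacing $S^1\times D$ by
$S^1\times F$ gives the corresponding manifold $\hat Y$ for $\hat S$. Lemmas
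\ref{lem_block} and \ref{lem_earring} give
$$2\dim\II(Y|R)=\dim\II(Y^D|R)=\dim\II(\hat Y^F|\hat R)=2\dim\II(\hat Y|\hat R).$$
Hence $h^-(y,z)\ge i(y,z)$, and Lemma \ref{lem_upper} finishes the proof.\qed

\section{Compositions of triad maps}\label{sec_comp}

From now on $\phi$ is as in Theorem \ref{thm_main}. We choose a representative
that is the identity near $p$, and extend it by the identity to the stabilization
$\hat\Sigma=\Sigma^\circ\cup F$. For a diffeomorphism $\Phi$ of $(\hat\Sigma,p)$,
let $A(\Phi)$ be the next-to-top eigenspace of its mapping torus, with some
horizontal $\omega$.

Our convention for mapping tori is that $0$--surgery on a curve $z$ in a fiber
gives $Y(\Phi z,z)$. The fiber becomes homologous to $R$, so \eqref{eqn_floer} is
a triangle
\begin{equation}\label{eqn_twist}
\cdots\to H(\Phi z,z)\to A(\Phi)\to A(\tau_z^{\pm1}\Phi)\to H(\Phi z,z)\to\cdots
\end{equation}
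for one of the two signs. The bundle on the surgered manifold is even on $R$, so
it is represented by a $1$--manifold disjoint from $R$.

Fix a non-principal ultrafilter on the positive integers. For a sequence $V=(V_k)$
of vector spaces with $\dim V_k=O(\lambda^k)$, write
$$|V|=\lim\lambda^{-k}\dim V_k,$$
where the limit is taken along the ultrafilter. We say that $V$ is
\emph{negligible} if $|V|=0$. Bundles and gluings may depend on $k$.

\begin{Proposition}\label{prop_stable}
There is $\rho>0$, depending only on $\phi$, such that $|A(\phi^k)|\ge\rho$.
\end{Proposition}

The space $A(\phi^k)$ has dimension $O(\lambda^k)$, as we check independently in
Lemma \ref{lem_growth}. Let $\Lambda^u,\Lambda^s\subset\Sigma^\circ$ be the
invariant measured laminations of $\phi$, normalized by
$i(\Lambda^u,\Lambda^s)=1$. Put $u=i(\cdot,\Lambda^u)$ and $s=i(\cdot,\Lambda^s)$,
so that $u(\phi z)=\lambda^{-1}u(z)$. For curves $y,z$ in $\hat\Sigma$, we have
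$\lambda^{-k}i(\phi^ky,z)\to s(y)u(z)$; see \cite{FLP,Iv}. By Theorem
\ref{thm_curves}, the sequence $\cH(y,z)=(H(\phi^ky,z))_k$ satisfies
\begin{equation}\label{eqn_size}
|\cH(y,z)|=s(y)u(z).
\end{equation}

\subsection{The defect}
Realize a triad $T=(y_1,y_2,y_3)$ in the first variable and a triad $T'$ in the
second. Choose one of the three maps of $T'$, say with source $\cH(y,z)$, and let
$\cK(y)\subset\cH(y,z)$ be its kernel. The maps of $T$ give a cyclic complex
$$\cdots\to\cK(y_1)\to\cK(y_2)\to\cK(y_3)\to\cK(y_1)\to\cdots,$$
which need not be exact. For any such complex, let $\delta(\cK)$ be the value of
$|\cdot|$ on the sum of its three homology groups.

In a short exact sequence of cyclic complexes, each value of $\delta$ is at most
the sum of the other two. The complex $\cH(\cdot,z)$ is exact, and
$\cH(\cdot,z)/\cK$ is the kernel of the next map of $T'$. Therefore the three
kernels of $T'$ have the same value of $\delta$. Define
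$$\delta(T')=\sup\frac{\delta(\cK)}{s(y_1)+s(y_2)+s(y_3)},$$
where the supremum runs over all $T$ with non-zero denominator and all
realizations. If the denominator is zero, then $\cK$ is negligible. By
\eqref{eqn_size},
\begin{equation}\label{eqn_defect}
\delta(T')\le\min_{z\in T'}u(z).
\end{equation}
Diffeomorphisms supported near $F$ commute with $\phi$ and preserve $s$, so they
preserve $\delta(T')$. In particular, each ideal triangle has a well-defined
defect, namely that of any closure.

\begin{Lemma}\label{lem_triangle}
Every ideal triangle has defect zero.
\end{Lemma}

\begin{proof}
Consider a flip, with the notation \eqref{eqn_quad}. By \eqref{eqn_trop}, after
rotating the labels if necessary, we have
$$u(e)+u(e')=u(b)+u(d).$$
By \eqref{eqn_rank} and \eqref{eqn_size}, it follows that
\begin{align*}
|\im(c\to e)|&=\tfrac12s(y)\big(u(c)+u(e)-u(d)\big)\\
&=\tfrac12s(y)\big(u(c)+u(b)-u(e')\big)=|\im(c\to b)|.
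\end{align*}
Lemma \ref{lem_grid} gives $\ker(c\to e)\subset\ker(c\to b)$, and we have just
shown that the quotient is negligible. These are kernels of $T_2$ and $T_3$, and
either realization may be prescribed. Hence $\delta(T_2)=\delta(T_3)$. The maps
$a\to e$ and $a\to d$ give $\delta(T_1)=\delta(T_4)$ in the same way.

Thus the largest defect of a triangle in a triangulation $\Delta$ is unchanged by
flips, and so it does not depend on $\Delta$. For the triangulation $\phi^j\Delta$,
it is $O(\lambda^{-j})$ by \eqref{eqn_defect}. Letting $j\to\infty$ proves the
lemma.
\end{proof}

\subsection{Crossing arcs}
Let $\epsilon,\epsilon'$ be the diagonals of an ideal quadrilateral. Close them up
by two disjoint arcs in $F\setminus\{p\}$ with connected complement. The resulting
curves are dual, and we call them a \emph{crossing pair}. They belong to two
triads, whose third curves are the two resolutions of the crossing. Each
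resolution meets $\Sigma^\circ$ in a pair of opposite sides of the quadrilateral.
Its value of $u$ or $s$ is the sum of the values on those sides.

\begin{Lemma}\label{lem_crossing}
Both triads of a crossing pair have defect zero.
\end{Lemma}

\begin{proof}
Write the triad as $(c,b,e')$ with $e'=\tau_cb$. Number the corners so that $c$
closes up the diagonal from $1$ to $3$, and $e'$ contains $\alpha_{23}$ and
$\alpha_{41}$. Close up $\alpha_{12}$, this diagonal and $\alpha_{41}$ by three
disjoint arcs in $F$ with connected complement, and call the resulting curves $e$,
$c$ and $a$. Arrange the ends at corner $1$ so that $e$ crosses each of $c$ and $a$
once, while $a\cap c=\emptyset$.

Lemma \ref{lem_grid} applies to these curves. The curve $\tau_ae$ closes up the
other diagonal, and $d=\tau_ce$ closes up $\alpha_{23}$. Up to a diffeomorphism
supported near $F$, the triad $T_3$ is the given one. The triads $T_1$ and $T_2$
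are closures of ideal triangles.

Let $\cK_a=\im(a\to e)=\ker(e\to b)$ and $\cK_c=\im(c\to e)=\ker(e\to d)$. By Lemma
\ref{lem_triangle}, we have $\delta(\cK_a)=\delta(\cK_c)=0$. By Lemma
\ref{lem_grid},
$$\cK_a/(\cK_a\cap\cK_c)\cong\im(a\to d),\qquad
\cK_c/(\cK_a\cap\cK_c)\cong\im(c\to b).$$
Since $u(e')=u(a)+u(d)$, the first quotient is negligible by \eqref{eqn_rank}.
Hence $\delta(\cK_a\cap\cK_c)=0$, and so $\delta(\im(c\to b))=0$. This image is one
of the kernels of $T_3$.
\end{proof}

\begin{Lemma}\label{lem_quad}
There is an ideal quadrilateral with
\begin{align*}
u(\alpha_{12})+u(\alpha_{34})&>u(\alpha_{23})+u(\alpha_{41}),\\
s(\alpha_{12})+s(\alpha_{34})&<s(\alpha_{23})+s(\alpha_{41}).
\end{align*}
\end{Lemma}

\begin{proof}
Suppose not. Then in every quadrilateral one pair of opposite sides attains the
maximum in \eqref{eqn_trop} for both $u$ and $s$, so $u+s$ satisfies
\eqref{eqn_trop}. The values of $u+s$ on one triangulation satisfy the triangle
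inequalities. They are therefore the coordinates of a measured lamination
$\Lambda$, possibly with leaves parallel to $\partial\Sigma^\circ$. By flipping, we
get $i(\Lambda,\alpha)=u(\alpha)+s(\alpha)$ for every ideal arc $\alpha$.

Twisting an arc many times about a simple closed curve extends this identity to
closed curves. By continuity, it extends to measured laminations. Discard the
boundary-parallel leaves of $\Lambda$. Evaluating on $\Lambda$ gives
$u(\Lambda)=0$, while evaluating on $\Lambda^u$ gives $u(\Lambda)=1$. This is a
contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop_stable}}
Take a crossing pair for the quadrilateral in Lemma \ref{lem_quad}. Let $w$ be the
resolution containing $\alpha_{23},\alpha_{41}$, and let $w'$ be the other one.
Name the two curves $a,a'$ so that $a\to a'\to w$ is the order of the triangle in
the second variable. The handedness is opposite in the first variable, where we
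have the triangle $a\to a'\to w'$. By \eqref{eqn_trop} and Lemma \ref{lem_quad},
$$\rho_u=\tfrac12\big(u(a)+u(a')-u(w)\big)>0,\qquad
\rho_s=\tfrac12\big(s(a)+s(a')-s(w')\big)>0.$$

Let $\cK(y)$ be the image of $\cH(y,a)\to\cH(y,a')$, so that
$|\cK(y)|=s(y)\rho_u$. By Lemma \ref{lem_crossing}, the complex
$\cK(a)\to\cK(a')\to\cK(w')$ has negligible homology. Applying \eqref{eqn_rank} to
it shows that, for any realizations, the composition
\begin{equation}\label{eqn_theta}
\Theta:\cH(a,a)\to\cH(a,a')\to\cH(a',a')
\end{equation}
satisfies $|\im\Theta|=\rho_u\rho_s$.

It remains to factor such a composition through $A(\phi^k)$. Place $a$ and $a'$ in
nearby fibers of the mapping torus, and let $Y_{ij}$ be the result of surgery on
them with coefficients $i,j$. Then
$$Y_{0\infty}=Y(\phi^ka,a),\qquad Y_{\infty0}=Y(\phi^ka',a').$$
Since $M(a,a')$ is a product, we can order the two fibers so that
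$Y_{00}=Y(\phi^ka,a')$. Use the triangle $0\to\infty\to-1$ for $a$ and the
triangle $\infty\to0\to1$ for $a'$. The two knots are disjoint, so the maps
induced by
$$Y_{0\infty}\to Y_{\infty\infty}\to Y_{\infty0}\qquad\text{and}\qquad
Y_{0\infty}\to Y_{00}\to Y_{\infty0}$$
agree up to sign. The first composition passes through $A(\phi^k)$.

In the second composition, the first cobordism is a triad map in the second
variable, and the second is a triad map in the first variable. Their knots in
$Y_{00}$ avoid the compressions of the fiber along $a$ and along $a'$ respectively,
and these two surfaces are parallel. Isotoping one of the knots, with the bundle
carried along, does not change its cobordism map. So we may assume that the knots
lie near the two ends of $M(\phi^ka,a')$. The second composition is then of the
form \eqref{eqn_theta}, and the proposition holds with $\rho=\rho_u\rho_s$.\qed

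\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

\begin{Lemma}\label{lem_growth}
We have $\dim\bI_{2g-3}(Y_{\phi^k},K,\omega)=O(\lambda^k)$, uniformly in $\omega$.
There is also a constant $C_0$ such that $|A(\eta\phi^k)|\le C_0$ for every
diffeomorphism $\eta$ supported in $F$.
\end{Lemma}

\begin{proof}
Since $g\ge2$, we can write $\phi$ as a product of Dehn twists and inverse twists
about non-separating curves $z_1,\dots,z_r\subset\Sigma^\circ$. We pass from
$\phi^{k-1}$ to $\phi^k$ by $r$ triangles \eqref{eqn_twist}, which exist on both
$\Sigma$ and $\hat\Sigma$. By Theorem \ref{thm_curves}, the third terms have
dimension at most $i(\Phi_j\phi^{k-1}z_j,z_j)+2$, where $\Phi_j$ is a partial
product. This is $O(\lambda^k)$, and it does not depend on $\eta$ or $\omega$.
There are only finitely many classes of bundles, so summing over $k$ proves the
lemma.
\end{proof}

It remains to prove the lower bound. Choose $l$ with $C_0\lambda^{-l}\le\rho/2$,
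and write $\phi^l$ as a product of $\ell$ Dehn twists and inverse twists about
non-separating curves in $\Sigma^\circ$.

\medskip
\textbf{Step 1.} Let $\Phi$ be supported in $\Sigma^\circ$, and let $\omega$ be
horizontal and contained in $\Sigma^\circ$. We define a sequence of maps
$$A_0(\Phi)\xrightarrow{\ f\ }A_1(\Phi)\xrightarrow{\ f\ }\cdots
\xrightarrow{\ f\ }A_\ell(\Phi),$$
where $A_0(\Phi)=A(\Phi)$ and $A_j(\Phi)=A(\eta_j\Phi)$. Here $\eta_j$ is supported
in $F$, and the bundle of $A_j(\Phi)$ differs from $\omega$ by curves in $F$.

Given $A_j(\Phi)$, change its monodromy and bundle in $F$ to obtain a mapping torus
$\hat Y$ for which the term $\hat Y_+$ of \eqref{eqn_skein}, with $G=F$, is the
manifold defining $A_j(\Phi)$. Let $A_{j+1}(\Phi)$ be the next-to-top eigenspace of
$\hat Y_-$. These choices are made near $F$ and do not depend on $\Phi$.

The manifold $\hat Y^F$ is obtained from $(Y_\Phi)^D$ by replacing a block. Its
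extremal eigenspace has dimension two by Lemma \ref{lem_earring}. Hence
\eqref{eqn_skein}, Lemma \ref{lem_block} and \eqref{eqn_earring} give
\begin{equation}\label{eqn_kernel}
\dim\ker\big(f|_{A_j(\Phi)}\big)\le2\dim\bI_{2g-3}(Y_\Phi,K,\omega)+C_1
\qquad(0\le j<\ell),
\end{equation}
where $C_1$ does not depend on $\Phi$.

\medskip
\textbf{Step 2.} Suppose $\Phi$ and $\Phi'$ differ by a twist about a non-separating
curve $z\subset\Sigma^\circ$, ordered so that \eqref{eqn_twist} reads
$$\cdots\to B_j\to A_j(\Phi)\xrightarrow{\ \nu\ }A_j(\Phi')\to B_j\to\cdots.$$
The maps $f$ commute with these triangles up to sign, because the cobordisms have
disjoint supports. On $B_j$, the circle $m$ can be slid into a parallel copy of the
compressed fiber $\hat R$, and $\hat R\setminus F$ has genus $g-1>0$. By Lemma
\ref{lem_earring}, the map $f:B_j\to B_{j+1}$ is zero. Exactness then gives
$$f(A_j(\Phi'))\subset\nu(A_{j+1}(\Phi)),\qquad f(\ker\nu)=0.$$
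Consequently,
\begin{align*}
\rank f^{r+1}|_{A_j(\Phi')}&\le\rank f^r|_{A_{j+1}(\Phi)},\\
\rank f^{r+1}|_{A_j(\Phi)}&\le\rank f^r|_{A_j(\Phi')}.
\end{align*}
In either direction, we can remove one twist from the monodromy at the cost of one
factor of $f$.

\medskip
\textbf{Step 3.} Applying Step 2 to the $\ell$ twists in $\phi^l$, we find that the
rank of $f^\ell$ on $A_0(\phi^k)$ is at most $\dim A_j(\phi^{k-l})$ for some
$j\le\ell$ and some bundle. By Lemma \ref{lem_growth},
$$|\im f^\ell|\le C_0\lambda^{-l}\le\rho/2.$$
Proposition \ref{prop_stable} now gives $|\ker f^\ell|\ge\rho/2$. The kernel of a
composition has dimension at most the sum of the dimensions of the kernels of its
factors. By \eqref{eqn_kernel},
$$|\bI_{2g-3}(Y_{\phi^k},K,\omega)|\ge\frac{\rho}{4\ell}.$$
This holds for every ultrafilter and every sequence of bundles. So the lower bound
in Theorem \ref{thm_main} holds for any $c<\rho/(4\ell)$.\qed

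\section{Applications}\label{sec_app}

\subsection{Periodic points}
We have $H^1(N;\bC)=0$ by the Poincar\'e polynomial in \cite[Section 2]{XZ23}, so
symplectic isotopies of $N$ are Hamiltonian. Hamiltonian diffeomorphisms form a
normal subgroup. Hence Corollary \ref{cor_periodic} follows from Theorem
\ref{thm_main} and the next lemma, whose proof follows \cite{DS}.

\begin{Lemma}
Let $\psi$ be a mapping class of $(\Sigma,p)$ and let $\Xi$ be a Hamiltonian
diffeomorphism of $N$. If all fixed points of $\Xi\psi_*$ are non-degenerate, then
$$\dim\II(Y_\psi,K,\emptyset)\le2\,\#\Fix(\Xi\psi_*).$$
\end{Lemma}

\begin{proof}
By Banyaga's simplicity theorem \cite{Ban}, $\Xi$ is a composition of the time-one
maps of autonomous Hamiltonians $h_1,\dots,h_r$. Each $h_j$ is the restriction of a
smooth conjugation-invariant function of the holonomies along a set of generators
of $\pi_1(\Sigma\setminus\{p\})$. Averaging over parallel copies of these loops
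extends $h_j$ to a gauge-invariant function $\tilde h_j$ of connections on
$\Sigma$. Let $X_j$ be its Hamiltonian vector field. It preserves flatness, and it
induces the Hamiltonian flow of $h_j$ on $N$.

Choose bump functions $\beta_j$ of integral one with disjoint consecutive supports
in $(0,1)$. Up to a universal constant, perturb the Chern--Simons functional by
$\sum_j\int\beta_j(t)\tilde h_j(A(t))\,dt$. This is a sum of cylinder functions in
the sense of \cite{KMyaft}. In temporal gauge, its critical points satisfy
$$F_{A(t)}=0,\qquad \dot A=\sum_j\beta_j(t)X_j(A).$$
They are irreducible, because their restrictions to the fibers are. Hence the usual
continuation argument shows that this perturbation computes
$\II(Y_\psi,K,\emptyset)$, whatever its size.

A critical point is determined by a fixed point $[A(0)]$ of $\Xi\psi_*$ together
with a gauge transformation that glues $A(1)$ to $A(0)$. The latter is unique up to
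sign, so each fixed point gives at most two critical points.

Finally, put an element of the kernel of the Hessian in temporal gauge on
$[0,1]\times\Sigma$. It becomes a solution $a(t)$ of the linearized equations, and
$[a(0)]\in T_{[A(0)]}N$ is fixed by the differential of $\Xi\psi_*$. Thus
$[a(0)]=0$. By uniqueness for the linearized flow, the element is an infinitesimal
gauge transformation on $[0,1]\times\Sigma$. By irreducibility, this transformation
matches at the two ends. Hence all critical points are non-degenerate, and the
lemma follows.
\end{proof}

\subsection{More marked points}
Now let $\Sigma$ have any genus $g\ge0$ and carry $n$ marked points
$p_1,\dots,p_n$, where $n$ is odd and $2g+n\ge5$. Let $\omega_0$ be a union of
disjoint arcs in one fiber that join $p_{2j}$ to $p_{2j+1}$ for
$1\le j\le(n-1)/2$. We write $L$ for the suspension of the marked points.

\begin{Corollary}\label{cor_braids}
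Suppose $\phi$ is a pseudo-Anosov class with stretch factor $\lambda$ that fixes
each $p_i$. Then there are $c,C>0$ such that, for all large $k$,
$$c\,\lambda^k\le\dim\bI_{2g+n-4}(Y_{\phi^k},L,\omega_0)\le C\,\lambda^k.$$
\end{Corollary}

\begin{proof}
Choose a representative of $\phi$ that is the identity near the marked points, and
replace each pair $p_{2j},p_{2j+1}$ by a tube. The result is a once-marked surface
of genus $g'=g+(n-1)/2\ge2$. On it, $\phi$ is a partial pseudo-Anosov class with the
same stretch factor, and $\omega_0$ closes up to a horizontal $1$--manifold. Since
$2g'-3=2g+n-4$, the result follows from Lemma \ref{lem_tube} and Theorem
\ref{thm_main}.
\end{proof}

\begin{thebibliography}{KM11b}

\bibitem[Ban78]{Ban} A. Banyaga, \emph{Sur la structure du groupe des
diff\'eomorphismes qui pr\'eservent une forme symplectique}, Comment. Math. Helv.
\textbf{53} (1978).

\bibitem[BD95]{BD} P. Braam and S. Donaldson, \emph{Floer's work on instanton
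homology, knots and surgery}, The Floer memorial volume, Birkh\"auser, 1995.

\bibitem[BLY23]{BLY} J. Baldwin, Z. Li and F. Ye, \emph{Sutured instanton homology
and Heegaard diagrams}, Compos. Math. \textbf{159} (2023).

\bibitem[CC09]{CC} A. Cotton-Clay, \emph{Symplectic Floer homology of
area-preserving surface diffeomorphisms}, Geom. Topol. \textbf{13} (2009).

\bibitem[DaS25]{DS25} A. Daemi and C. Scaduto, \emph{The mapping class group action
on the odd character variety is faithful}, arXiv:2503.13350.

\bibitem[DaS26]{DS26} A. Daemi and C. Scaduto, \emph{On symplectic aspects of
$SU(2)$ character varieties for punctured surfaces}, arXiv:2609.28907.

\bibitem[DoS94]{DS} S. Dostoglou and D. Salamon, \emph{Self-dual instantons and
holomorphic curves}, Ann. of Math. \textbf{139} (1994).

\bibitem[FLP79]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de
Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

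\bibitem[FT18]{FT} S. Fomin and D. Thurston, \emph{Cluster algebras and triangulated
surfaces. Part II: Lambda lengths}, Mem. Amer. Math. Soc. \textbf{255} (2018).

\bibitem[GS22]{GS} P. Ghiggini and G. Spano, \emph{Knot Floer homology of fibred
knots and Floer homology of surface diffeomorphisms}, preprint, 2022.

\bibitem[Hat91]{Hat} A. Hatcher, \emph{On triangulations of surfaces}, Topology
Appl. \textbf{40} (1991).

\bibitem[Iva92]{Iv} N. Ivanov, \emph{Subgroups of Teichm\"uller modular groups},
Amer. Math. Soc., 1992.

\bibitem[KM10]{KM10} P. Kronheimer and T. Mrowka, \emph{Knots, sutures, and
excision}, J. Differential Geom. \textbf{84} (2010).

\bibitem[KM11a]{KM11} P. Kronheimer and T. Mrowka, \emph{Khovanov homology is an
unknot-detector}, Publ. Math. IH\'ES \textbf{113} (2011).

\bibitem[KM11b]{KMyaft} P. Kronheimer and T. Mrowka, \emph{Knot homology groups from
instantons}, J. Topol. \textbf{4} (2011).

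\bibitem[LOT13]{LOT} R. Lipshitz, P. Ozsv\'ath and D. Thurston, \emph{A faithful
linear-categorical action of the mapping class group of a surface with boundary},
J. Eur. Math. Soc. \textbf{15} (2013).

\bibitem[Ni22]{Ni} Y. Ni, \emph{Knot Floer homology and fixed points}, preprint,
2022.

\bibitem[Sca15]{Sca} C. Scaduto, \emph{Instantons and odd Khovanov homology}, J.
Topol. \textbf{8} (2015).

\bibitem[Smi12]{Smith} I. Smith, \emph{Floer cohomology and pencils of quadrics},
Invent. Math. \textbf{189} (2012).

\bibitem[Xie18a]{Xie} Y. Xie, \emph{Instantons and annular Khovanov homology},
arXiv:1809.01568.

\bibitem[Xie18b]{Xie18} Y. Xie, \emph{Earrings, sutures and pointed links},
arXiv:1809.09254.

\bibitem[XZ19]{XZ19} Y. Xie and B. Zhang, \emph{Instanton Floer homology for sutured
manifolds with tangles}, arXiv:1907.00547.

\bibitem[XZ23]{XZ23} Y. Xie and B. Zhang, \emph{Ring structures in singular instanton
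homology}, preprint, 2023.

\end{thebibliography}

\end{document}
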